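# A short proof of Fukuda's abundance theorem for fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a proper log canonical fourfold such that $K_X+\Delta$ is nef and has positive Iitaka dimension. We give a short proof that $K_X+\Delta$ is semi-ample. The proofs of Fukuda and Fujino end with a base point free theorem for nef and abundant divisors, which rests on non-vanishing for generalized normal crossing varieties or on the canonical bundle formula. We show that this step can be omitted. The stable base locus misses the non-klt locus of *every* such pair, while a base point would produce another such pair for which the two loci meet.

## 1. Introduction

We work over $\mathbb C$, and all boundaries are $\mathbb Q$-divisors.

**Theorem.** *Let $(X,\Delta)$ satisfy the following condition.*

> $(*)$ *$(X,\Delta)$ is a proper log canonical pair of dimension $4$, the divisor $K_X+\Delta$ is nef, and $\kappa(X,K_X+\Delta)>0$.*

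*Then $K_X+\Delta$ is semi-ample.*

For divisorial log terminal (dlt) pairs this is the Main Theorem of Fukuda [Fk]. The extension to log canonical (lc) pairs is due to Fujino [F2, Theorem 3.10]. We do not assume that $X$ is projective or $\mathbb Q$-factorial.

### Previous proofs

Fukuda's proof has three steps, which are Propositions 4, 5 and 6 in the arXiv version of [Fk].

- **(a)** The divisor $K_X+\Delta$ is abundant. This follows Kawamata [Ka].
- **(b)** Its stable base locus misses $\lfloor\Delta\rfloor$. This uses abundance for semi log canonical threefolds [F1] and Kollár's injectivity theorem.
- **(c)** A base point free theorem for nef and abundant divisors removes the remaining base points.

Step (c) is the longest and hardest. It combines a delicate perturbation argument with Kawamata's semi-ampleness theorem and his non-vanishing theorem for generalized normal crossing varieties [Ka, 6.1 and 5.1]. Fujino later pointed out a gap in the original proof of that non-vanishing theorem; see [F2, Remark 3.4].

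The simplest complete proof known to me is Fujino's [F2, Theorem 3.3]. It obtains (b) and (c) from the main theorem of [F5]. That theorem is proved with Ambro's canonical bundle formula [A] and a base point free theorem for sub-pairs under a saturation condition on b-divisors. The later results of Fujino and Gongyo [FG, §4] also rely on [F5]. For klt pairs, Fujino's proof of Kawamata's theorem [F4] likewise uses the canonical bundle formula.

A 2026 manuscript of OpenAI [O] addresses log abundance in general. I know it through Cao and Păun [CP], who reprove one of its central steps using metrics with minimal singularities and $L^2$ extension. Nothing below depends on these works.

### What is new

The new point is that **step (c) is unnecessary**. Condition $(*)$ is preserved when we add to $\Delta$ an effective divisor $D\sim_{\mathbb Q}t(K_X+\Delta)$ with $t\ge0$, provided the pair stays lc. The stable base locus does not change. If this locus is non-empty, we can choose $D$ so that it contains a non-klt point of $(X,\Delta+D)$. So step (b), stated for all lc pairs, already implies the Theorem.

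Thus one application of Bertini's theorem replaces (c). The argument does not invoke Kawamata's semi-ampleness theorem, a non-vanishing theorem, a canonical bundle formula, b-divisors or finite generation. Steps (a) and (b) are proved in full, in the form needed, as Lemmas 1 and 2.

The only quoted result that Fukuda did not also use is the existence of dlt modifications. This is now a standard statement about singularities, and it holds for every lc pair whatever the positivity of $K_X+\Delta$. Fujino's proof of the lc case already uses the stronger existence theorem for four-dimensional log minimal models.

The individual techniques are classical. Lemma 1 is a direct version of [Ka, 2.1 and 7.3]. The two cases in Lemma 2 are Fukuda's, who credits them to [KMM, §7] and to Fujino. Creating an lc centre inside a base locus is the usual opening move of the Kawamata–Shokurov method. Thresholds and dlt models also occur in reductions of abundance to extension problems; see [DHP, §8], [FG, §5] and [GM, §5]. To my knowledge they have not been used to remove (c).

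## 2. Conventions and quoted results

We use the terminology of [KM]. For a $\mathbb Q$-Cartier divisor $L$ on a proper normal variety, $\mathbf B(L)$ denotes the stable base locus. It equals $\operatorname{Bs}|mL|$ for sufficiently divisible $m$, so it is empty exactly when $L$ is semi-ample. It is unchanged by $\mathbb Q$-linear equivalence and by positive rational scaling. If $g$ is proper and $g_*\mathcal O=\mathcal O$, then $\mathbf B(g^*L)=g^{-1}\mathbf B(L)$.

Every log resolution $\mu:Y\to X$ of a proper lc pair $(X,\Delta)$ is taken with $Y$ projective, as Chow's lemma allows. We always define $B$ on $Y$ by
$$K_Y+B=\mu^*(K_X+\Delta),\qquad \mu_*B=\Delta .$$
Then $B$ has simple normal crossing (snc) support and coefficients at most $1$. Write $B=B^+-B^-$ for its decomposition into positive and negative parts. The divisor $B^-$ is $\mu$-exceptional.

Besides the Iitaka fibration [L, 2.1.33], flattening [RG, 5.2.2] and the negativity lemma [KM, 3.39], we use four results.

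**(I) Minimal models and abundance in dimension at most three** ([Sh], [K+], [KMM]). *Let $F$ be a smooth projective variety with $\dim F\le3$, and let $\Gamma$ be a boundary with snc support such that $\kappa(F,K_F+\Gamma)=0$. Then there are birational morphisms $p:W\to F$ and $q:W\to F'$ of normal projective varieties, with $W$ smooth, and an effective $q$-exceptional $\mathbb Q$-divisor $R$ such that*
$$p^*(K_F+\Gamma)\sim_{\mathbb Q}R .$$
Here $F'$ is a log minimal model, whose log canonical divisor is $\mathbb Q$-linearly trivial by abundance.

**(II) Abundance for semi log canonical threefolds** ([F1, Theorem 0.1]). *A nef log canonical divisor on a proper semi log canonical threefold is semi-ample. In particular, by adjunction* [F1, 1.2(3)], *if $(X,\Delta)$ is a proper dlt fourfold with $K_X+\Delta$ nef, then $(K_X+\Delta)|_{\lfloor\Delta\rfloor}$ is semi-ample.*

**(III) Kollár's injectivity theorem** ([Ko, 10.13]). *Let $f:Y\to Z$ be a surjective morphism of smooth projective varieties, and let $(Y,\Theta)$ be klt. Let $N$ be a Cartier divisor with $N\sim_{\mathbb Q}K_Y+\Theta+f^*H$, where $H$ is a nef and big $\mathbb Q$-divisor on $Z$. If $T$ is an effective divisor with $f(T)\ne Z$, then $H^1(Y,N)\to H^1(Y,N+T)$ is injective.*

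**(IV) Dlt modifications** (Hacon; see [KK, Theorem 3.1] or [F3, Theorem 10.4]). *For every lc pair $(X,\Delta)$ there are a $\mathbb Q$-factorial dlt pair $(X',\Delta')$ and a projective birational morphism $g:X'\to X$ with $K_{X'}+\Delta'=g^*(K_X+\Delta)$.*

In dimension four, (IV) needs only pl flips and special termination [Bi, Lemma 3.3]. These references assume that $X$ is quasi-projective, and the general case is in [V, §4]. Remark 1 below shows that the projective case alone also suffices for the Theorem.

## 3. The proof

### Descent to the base of the Iitaka fibration

**Lemma 1.** *Let $(X,\Delta)$ satisfy $(*)$, and put $L=K_X+\Delta$. There are a log resolution $\mu:Y\to X$, a surjective morphism $f:Y\to Z$ to a smooth projective variety, and a nef and big $\mathbb Q$-divisor $H$ on $Z$ such that $\mu^*L\sim_{\mathbb Q}f^*H$.*

*Proof.* If $L$ is big, take $Z=Y$ and $H=\mu^*L$. So assume that $d=4-\kappa(X,L)$ lies in $\{1,2,3\}$.

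Take $m$ large and divisible, and a log resolution $\mu:Y\to X$ on which the moving part of $|mL|$ is free. It defines the Iitaka fibration $f:Y\to Z$, with $Z$ normal and projective and with connected fibres. We have
$$\mu^*L\sim_{\mathbb Q}f^*A+G,\qquad A\text{ ample},\quad G\ge0 .$$

*We first show that $G$ is vertical*, meaning that $f(\operatorname{Supp}G)\ne Z$. Since $K_Y+B^+=\mu^*L+B^-$ with $B^-$ effective and exceptional, $f$ is also the Iitaka fibration of $K_Y+B^+$. Hence, on a very general fibre $F$, the divisor
$$K_F+B^+|_F\sim_{\mathbb Q}G|_F+B^-|_F$$
has Iitaka dimension $0$. Apply (I) to $(F,B^+|_F)$. Two effective, $\mathbb Q$-linearly equivalent divisors of Iitaka dimension $0$ are equal, so $p^*(G|_F+B^-|_F)=R$. Thus $p^*(G|_F)$ is effective and $q$-exceptional. It is also nef, because $G|_F\sim_{\mathbb Q}\mu^*L|_F$. By the negativity lemma it is zero, so $G$ is vertical.

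*We now make $G$ a pull-back.* Flatten $f$, resolve the new base, normalize the total space, and pull back $A$ and $G$. Keeping the notation, we have $Y$ normal and projective, $Z$ smooth and projective, and $A$ big. All fibres of $f$ are connected of pure dimension $d$. In particular, every vertical prime divisor maps onto a prime divisor of $Z$.

Let $C\ge0$ be the largest $\mathbb Q$-divisor on $Z$ with $f^*C\le G$, and put $G_0=G-f^*C$. This divisor is effective, $\mathbb Q$-Cartier, vertical, and nef on every fibre. We claim that $G_0=0$.

If not, let $P\subset Z$ be the image of a component of $G_0$. By maximality of $C$, some component of $f^*P$ is not a component of $G_0$. So for general $z\in P$, the fibre $Y_z$ meets $\operatorname{Supp}G_0$ without being contained in it. As $Y_z$ is connected, one of its irreducible components has the same property. Let $J$ be an ample divisor on $Y$. Then $G_0\cdot J^{d-1}$ is positive on that component and, by nefness, non-negative on the others. Hence
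$$G_0\cdot J^{d-1}\cdot[Y_z]>0 .$$
But $f$ is flat over the generic point of $P$, whose local ring is a discrete valuation ring, and therefore over a neighbourhood of $z$. So this number can be computed on a general fibre of $f$, where it is $0$. This contradiction proves the claim.

Thus $\mu^*L\sim_{\mathbb Q}f^*H$ with $H=A+C$ big. The divisor $H$ is nef because $f^*H$ is nef. Finally, replace $Y$ by a log resolution of $(X,\Delta)$ that dominates it. $\square$

### No base points on the non-klt locus

**Lemma 2.** *If $(X,\Delta)$ satisfies $(*)$, then $(X,\Delta)$ is klt at every point of $\mathbf B(K_X+\Delta)$.*

*Proof.* Put $L=K_X+\Delta$. A dlt modification $g$ as in (IV) preserves $(*)$, maps the non-klt locus onto the non-klt locus, and satisfies $\mathbf B(g^*L)=g^{-1}\mathbf B(L)$. So we may assume that $(X,\Delta)$ is dlt. Its non-klt locus is then the reduced divisor $S=\lfloor\Delta\rfloor$, which we may assume is non-zero. By (II), $L|_S$ is semi-ample. We must show that $\mathbf B(L)\cap S=\emptyset$.

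Take $\mu$, $f$ and $H$ from Lemma 1, and write
$$\lfloor B\rfloor=T-E,$$
where $T$ is the sum of the components of $B$ with coefficient $1$. Then $\mu(T)=S$. The divisor $E$ is effective and $\mu$-exceptional, and it shares no component with $T$.

*Case 1: some component $T_0$ of $T$ dominates $Z$.* The divisor $f^*H|_{T_0}\sim_{\mathbb Q}(\mu|_{T_0})^*(L|_S)$ is semi-ample. Let $T_0\to Z_0\xrightarrow{h}Z$ be the Stein factorization. Then $h^*H$ is semi-ample. Given $z\in Z$, some multiple of $h^*H$ has a section that vanishes nowhere on the finite set $h^{-1}(z)$. Its norm is a section of a multiple of $H$ that does not vanish at $z$. So $H$ is semi-ample, and hence so are $\mu^*L$ and $L$.

*Case 2: $f(T)\ne Z$.* Choose $m\ge2$ such that $mL$ is Cartier and $mL|_S$ is globally generated. Put $N=m\mu^*L+E-T$. Then
$$N=K_Y+\{B\}+(m-1)\mu^*L\sim_{\mathbb Q}K_Y+\{B\}+f^*\big((m-1)H\big),$$
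and $(Y,\{B\})$ is klt. By (III), $H^1(Y,N)\to H^1(Y,N+T)$ is injective. Therefore the restriction map
$$H^0(Y,m\mu^*L+E)\longrightarrow H^0\big(T,(m\mu^*L+E)|_T\big)$$
is surjective.

Let $e$ be the canonical section of $\mathcal O_Y(E)$. Since $E$ is exceptional, every section on the left has the form $e\cdot\mu^*\sigma$ with $\sigma\in H^0(X,mL)$. So for each $s\in H^0(S,mL|_S)$ there is such a $\sigma$ with
$$(e\cdot\mu^*\sigma)|_T=e|_T\cdot(\mu|_T)^*s .$$
The section $e$ is non-zero on a dense open subset of $T$, the map $T\to S$ is surjective, and $S$ is reduced. Hence $\sigma|_S=s$. Thus every section of the globally generated bundle $mL|_S$ extends to $X$, and $\operatorname{Bs}|mL|\cap S=\emptyset$. $\square$

### No base points at all

*Proof of the Theorem.* Put $L=K_X+\Delta$, and suppose that $\mathbf B(L)\ne\emptyset$. Choose $m>0$ such that $mL$ is Cartier, $|mL|\ne\emptyset$ and $\operatorname{Bs}|mL|=\mathbf B(L)$. Take a log resolution $\mu:Y\to X$ of both $(X,\Delta)$ and $|mL|$, and write
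$$\mu^*|mL|=|M|+\Phi .$$
Here $|M|$ is free, $\operatorname{Supp}B\cup\operatorname{Supp}\Phi$ is snc, and $\mu(\operatorname{Supp}\Phi)=\mathbf B(L)$. In particular $\Phi\ne0$.

Let $c$ be the largest number such that all coefficients of $B+c\Phi$ are at most $1$. Then $c$ is rational and $c\ge0$, and some component $Q$ of $\Phi$ has coefficient exactly $1$ in $B+c\Phi$.

Choose an integer $k>c$ and general members $D_1,\dots,D_k\in|mL|$. Write $\mu^*D_j=M_j+\Phi$, and put
$$\Delta'=\Delta+\frac ck\,(D_1+\dots+D_k).$$
Then
$$\mu^*(K_X+\Delta')=K_Y+\Big(B+c\Phi+\frac ck\,(M_1+\dots+M_k)\Big).$$
By Bertini's theorem, the divisor in large parentheses has snc support and coefficients at most $1$, and $Q$ has coefficient $1$ in it. So $(X,\Delta')$ is lc, and it is not klt along $\mu(Q)\subset\mathbf B(L)$.

On the other hand,
$$K_X+\Delta'\sim_{\mathbb Q}(1+cm)L .$$
Hence $(X,\Delta')$ satisfies $(*)$, and $\mathbf B(K_X+\Delta')=\mathbf B(L)$. This contradicts Lemma 2 for $(X,\Delta')$. Therefore $\mathbf B(L)=\emptyset$, and $L$ is semi-ample. $\blacksquare$

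## 4. Remarks

**1. Using only projective varieties.** If $X$ is projective, the proof uses (II) and (IV) only for projective varieties. The proper case can also be reduced to the projective one, which avoids [V].

Let $\mu:Y\to X$ be a log resolution. Projective lc fourfold pairs of non-negative Iitaka dimension have log minimal models (Shokurov; see [Bi, Corollary 1.6]). Let $(X',\Delta')$ be one for $(Y,B^+)$, and put $L'=K_{X'}+\Delta'$. On a common resolution $p:W\to Y$, $q:W\to X'$ we have
$$p^*\mu^*L+p^*B^-=q^*L'+R,$$
with $R$ effective and $q$-exceptional. Since $L'$ is nef, the negativity lemma over $X$ gives $R\ge p^*B^-$. Since $L$ is nef, the negativity lemma over $X'$ gives $p^*B^-\ge R$. So $p^*\mu^*L=q^*L'$, and it suffices to prove the Theorem for the projective pair $(X',\Delta')$.

**2. Higher dimensions.** The dimension enters only through (I) and (II). The same proof works for a proper lc $n$-fold with $K_X+\Delta$ nef of Iitaka dimension $\kappa>0$, provided (I) holds in dimension $n-\kappa$ and (II) holds for reduced boundaries of dlt $n$-folds. This recovers the conditional statement in the introduction of [Fk].

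**3. Scope.** The base point free theorems of [Ka], [Fk] and [F5] hold in every dimension and for more general divisors than $K_X+\Delta$. We do not reprove them. They can be avoided here because (II) also applies to the non-klt locus created in the last step.

## References

Numbering follows the arXiv version where one is listed.

- **[A]** F. Ambro, *Shokurov's boundary property*, J. Differential Geom. 67 (2004), 229–255.
- **[Bi]** C. Birkar, *On existence of log minimal models*, Compos. Math. 146 (2010), 919–928; arXiv:0706.1792.
- **[CP]** J. Cao and M. Păun, *Human variations on AI mathematics*, arXiv:2611.03225.
- **[DHP]** J.-P. Demailly, C. Hacon and M. Păun, *Extension theorems, non-vanishing and the existence of good minimal models*, Acta Math. 210 (2013), 203–259.
- **[F1]** O. Fujino, *Abundance theorem for semi log canonical threefolds*, Duke Math. J. 102 (2000), 513–532.
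- **[F2]** O. Fujino, *Finite generation of the log canonical ring in dimension four*, Kyoto J. Math. 50 (2010), 671–684; arXiv:0803.1691.
- **[F3]** O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. Res. Inst. Math. Sci. 47 (2011), 727–789; arXiv:0909.4445.
- **[F4]** O. Fujino, *On Kawamata's theorem*, in Classification of Algebraic Varieties, Eur. Math. Soc., 2011; arXiv:0910.1156.
- **[F5]** O. Fujino, *Basepoint-free theorems: saturation, b-divisors, and canonical bundle formula*, Algebra Number Theory 6 (2012), 797–823; arXiv:math/0508554.
- **[FG]** O. Fujino and Y. Gongyo, *Log pluricanonical representations and the abundance conjecture*, Compos. Math. 150 (2014), 593–620; arXiv:1104.0361.
- **[Fk]** S. Fukuda, *On numerically effective log canonical divisors*, Int. J. Math. Math. Sci. 30 (2002), 521–531; arXiv:math/0004063.
- **[GM]** Y. Gongyo and S. Matsumura, *Versions of injectivity and extension theorems*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 479–502; arXiv:1406.6132.
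- **[Ka]** Y. Kawamata, *Pluricanonical systems on minimal algebraic varieties*, Invent. Math. 79 (1985), 567–588.
- **[KMM]** S. Keel, K. Matsuki and J. McKernan, *Log abundance theorem for threefolds*, Duke Math. J. 75 (1994), 99–119; corrections, ibid. 122 (2004), 625–630.
- **[Ko]** J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton Univ. Press, 1995.
- **[K+]** J. Kollár et al., *Flips and Abundance for Algebraic Threefolds*, Astérisque 211 (1992).
- **[KK]** J. Kollár and S. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. 23 (2010), 791–813.
- **[KM]** J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.
- **[L]** R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
- **[O]** OpenAI, *Log abundance in characteristic zero*, manuscript, 2026.
- **[RG]** M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.
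- **[Sh]** V. V. Shokurov, *3-fold log flips*, Russian Acad. Sci. Izv. Math. 40 (1993), 95–202.
- **[V]** D. Villalobos-Paz, *Moishezon spaces and projectivity criteria*, arXiv:2105.14630.
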